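\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[definition]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hr}{\widetilde{H}}
\newcommand{\link}{\operatorname{link}}
\renewcommand{\star}{\operatorname{star}}
\newcommand{\skel}{\operatorname{skel}}

\title[Sharp connectivity bounds for manifold graphs]{Sharp connectivity bounds for \\ manifold graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bj\"orner and Vorwerk proved that the graph of a triangulated $d$-manifold $\Delta$ is $(2d-b_\Delta)$-connected, where $0\le b_\Delta\le d-1$ is the banner number. We determine the optimal bound for every value of $b_\Delta$:
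\emph{The graph of a $d$-dimensional pseudomanifold is $2d$-connected whenever $b_\Delta\le d-2$.}
Polytopes attain this bound for each such value, and for $b_\Delta=d-1$ the optimum is $d+1$.

This is a special case of a sharp bound in terms of local \emph{exchange numbers}, which also strengthens theorems of Adiprasito--Goodarzi--Varbaro and of Balletti. The same method improves a theorem of Klee and Novik on higher skeleta of spheres.
\end{abstract}

\maketitle

\section{Introduction}

The vertices and edges of a simplicial complex $\Delta$ form its \emph{graph} $\G(\Delta)$. We ask how many vertices must be removed to disconnect this graph when $\Delta$ is a pseudomanifold of dimension $d\ge2$.

At least $d+1$ are needed, by theorems of Balinski \cite{Balinski} for boundaries of polytopes and of Barnette \cite{Barnette} in general. For flag pseudomanifolds Athanasiadis \cite{Ath} raised the bound to $2d$. Two interpolations between these results are known. Bj\"orner and Vorwerk \cite{BV} defined the \emph{banner number} $b_\Delta\in\{0,\dots,d-1\}$ of a normal pseudomanifold and showed that $\G(\Delta)$ is $(2d-b_\Delta)$-connected. Their bound was extended to minimal cycles by Adiprasito, Goodarzi and Varbaro \cite{AGV}, and to higher skeleta of spheres by Klee and Novik \cite{KN}. Balletti \cite{Balletti} showed that $\G(\Delta)$ is $(d+\lceil d/s_\Delta\rceil)$-connected, where $s_\Delta$ is the largest dimension of a missing face. His theorem covers the still larger class of \emph{vertex minimal $d$-cycles}.

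Our first result is that the term $-b_\Delta$ can be dropped unless $b_\Delta$ takes its largest value.

\begin{theorem}\label{main}
Let $\Delta$ be a $d$-dimensional pseudomanifold, or more generally a pure $d$-dimensional vertex minimal $d$-cycle. If $b_\Delta\le d-2$, then $\G(\Delta)$ is $2d$-connected.

For every $0\le b\le d-2$ there is a polytopal $d$-sphere $\Delta$ with $b_\Delta=b$ whose graph is not $(2d+1)$-connected.
\end{theorem}

The boundary of a simplex has banner number $d-1$ and connectivity $d+1$, so this settles the optimal bound for all $d$ and $b_\Delta$. The hypothesis $b_\Delta\le d-2$ says just that the two-dimensional links are flag. There are spheres with this property for which both earlier bounds give only $d+2$ (Example \ref{ex:gap}).

Theorem \ref{main} comes from a bound that needs no hypothesis on the links. In Section \ref{sec:exchange} we count the ways in which a vertex can be exchanged into a $(d-1)$-face, and obtain two invariants $m_\Delta$ and $t_\Delta$. For a pseudomanifold other than the boundary of a simplex, $m_\Delta$ is the largest $j$ such that some $j$-dimensional link has a missing $j$-face.

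\begin{theorem}\label{general}
Let $\Delta$ be a vertex minimal $d$-cycle over any field, for instance a $d$-dimensional pseudomanifold. Then $\G(\Delta)$ is $(d+t_\Delta)$-connected, and
\[
t_\Delta\ \ge\ \lceil d/m_\Delta\rceil\ \ge\ \lceil d/s_\Delta\rceil .
\]
\end{theorem}

The bounds $d+t_\Delta$ and $d+\lceil d/m_\Delta\rceil$ are attained for each value $1,\dots,d$ of the respective invariant (Example \ref{ex:join}). Section \ref{sec:skeleta} contains the analogue for higher skeleta.

As in \cite{AGV,Balletti}, we use that a separating set of vertices carries homology. The proofs in \cite{BV,AGV} pass to links and lose one unit in each of $b_\Delta$ steps. Instead, we compare a smallest nonbounding cycle with the cycles obtained by coning it from each vertex, and take the average. Averaging over cones is the device used by Meshulam and Wallach \cite{MW} and by Gromov \cite{Gromov} to bound the coboundary expansion of a simplex. Over the reals, the resulting inequality (Lemma \ref{lem:key}) can also be read off from Lew's estimate for the Laplacian \cite[proof of Theorem 1.1]{Lew}. We need it in all characteristics, since a nonorientable pseudomanifold is a cycle only in characteristic two.

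\section{Preliminaries}

We fix notation and recall the facts that will be used.

\subsection{Simplicial complexes}

Throughout, $d\ge 2$, and $\Delta$ is a finite simplicial complex with vertex set $V=V(\Delta)$ and $n=|V|$. The subcomplex induced on $W\subseteq V$ is $\Delta[W]$. We abbreviate $\sigma\cup\{v\}$ to $\sigma+v$ and $\sigma\setminus\{x\}$ to $\sigma-x$. The \emph{link} of a face $F$ is
\[
\link_\Delta(F)=\{\sigma : \sigma\cap F=\emptyset,\ \sigma\cup F\in\Delta\},
\]
so $\Delta$ itself is the link of the empty face. The faces containing a vertex $p$ generate the subcomplex $\star_\Delta(p)$.

A \emph{missing face} is an inclusion-minimal set $M\subseteq V$ that is not a face, and its dimension is $|M|-1$. A complex is \emph{flag} if all its missing faces have two elements. A \emph{clique} is a set of pairwise adjacent vertices. A clique $Q$ is \emph{critical} if $Q-v$ is a face for some $v\in Q$.

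Following \cite{BV}, a pure $j$-dimensional complex is \emph{banner} if its critical cliques of size $j+1$ are faces and it contains no boundary of a $(j+1)$-simplex. For pure $\Delta$, the \emph{banner number} $b_\Delta$ is the least $b$ such that the link of every face with $b$ vertices is banner or a $3$-cycle. Pure flag complexes of positive dimension are banner, the two notions agree in dimension two, and vertex links of a banner complex of dimension at least two are banner \cite[Section 3]{BV}. So a pure $d$-dimensional complex has $b_\Delta\le d-2$ exactly when its two-dimensional links are flag.

Homology is reduced, with coefficients in a fixed field. As in \cite{Balletti}, we call $\Delta$ a \emph{vertex minimal $d$-cycle} if $\Hr_d(\Delta)\ne0$ and $\Hr_d(\Delta[W])=0$ for all $W\subsetneq V$. Such a complex need not be pure or $d$-dimensional. By a \emph{ridge} we always mean a face with $d$ vertices.

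A \emph{$d$-dimensional pseudomanifold} is a pure $d$-dimensional complex in which each ridge lies in exactly two facets, and any two facets are joined by a sequence of facets with consecutive ones sharing a ridge. Its only nonzero $d$-cycle over $\Z_2$ is the sum of all facets, so it is a vertex minimal $d$-cycle over $\Z_2$.

A \emph{homology sphere} is a pure complex in which every link has the homology of a sphere of the same dimension as that link. A \emph{homology manifold} is a connected pure complex whose vertex links are homology spheres. It is in particular a pseudomanifold. For a $D$-dimensional homology sphere $L$ and $W\subseteq V(L)$, Alexander duality (see \cite[Chapter 8]{Munkres}) gives
\begin{equation}\label{alexander}
\Hr_j(L[V(L)\setminus W])\cong \Hr_{D-1-j}(L[W]).
\end{equation}
A \emph{polytopal sphere} is the boundary complex of a simplicial polytope.

\subsection{Graph theory}

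A set $S$ of vertices of a graph is \emph{separating} if its removal leaves at least two components. The graph is \emph{$k$-connected} if it has at least $k+1$ vertices and no separating set of size less than $k$.

\begin{lemma}[\cite{AGV,Balletti}]\label{lem:sep}
If $\Delta$ is a vertex minimal $d$-cycle and $S$ is a separating set of $\G(\Delta)$, then $\Hr_{d-1}(\Delta[S])\neq0$.
\end{lemma}

\begin{proof}
Split $V\setminus S$ into nonempty sets $A$ and $B$ with no edge between them. The complexes $\Delta[A\cup S]$ and $\Delta[B\cup S]$ have union $\Delta$ and intersection $\Delta[S]$, and $\Hr_d$ vanishes for both. By the Mayer--Vietoris sequence, $\Hr_d(\Delta)$ injects into $\Hr_{d-1}(\Delta[S])$.
\end{proof}

\section{Exchange numbers}\label{sec:exchange}

This section introduces the invariants of Theorem \ref{general} and compares them with $b_\Delta$ and $s_\Delta$.

\begin{definition}
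Let $\sigma\in\Delta$ and $v\in V$. If $\sigma+v\notin\Delta$, a vertex $x\in\sigma$ is \emph{exchangeable} for $v$ if $\sigma-x+v\in\Delta$. The number of such $x$ is the \emph{exchange number} $e(\sigma,v)=e_\Delta(\sigma,v)$. If $\sigma+v\in\Delta$, we put $e(\sigma,v)=0$.
\end{definition}

The number $e(\sigma,v)$ depends only on $\Delta[\sigma+v]$. This count, and part (ii) of Lemma \ref{lem:exch} below, also appear in \cite[Section 3]{Lew}.

\begin{definition}
Let $\Delta$ be a vertex minimal $d$-cycle.
\begin{enumerate}
\item Let $m_\Delta$ be the maximum of $e(\sigma,v)$ over all ridges $\sigma$ and vertices $v$. For the boundary of the $(d+1)$-simplex, where all these numbers vanish, put $m_\Delta=d$ instead.
\item Let $t_\Delta$ be the largest integer $t\le n-d-1$ such that
\[
\sum_{v\in U}e(\sigma,v)<d
\]
for every ridge $\sigma$ and every set $U$ of fewer than $t$ vertices.
\end{enumerate}
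\end{definition}

\begin{lemma}\label{lem:exch}
Let $\sigma$ be a face of a complex $\Delta$, let $\sigma+v\notin\Delta$, and let $X\subseteq\sigma$ be a nonempty set of vertices exchangeable for $v$.
\begin{enumerate}
\item[(i)] $X+v$ is a missing face of $\link_\Delta(\sigma\setminus X)$.
\item[(ii)] $X+v$ is contained in a missing face of $\Delta$.
\item[(iii)] If $|X|\ge2$ and $F\subseteq\sigma\setminus X$, then $(\sigma+v)\setminus F$ is a critical clique of $\link_\Delta(F)$ and is not a face of it.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $T=\sigma+v$ is not a face, while $T-y$ is a face for every $y\in X+v$. This is (i). It also shows that any missing face inside $T$ contains $X+v$, which gives (ii). For (iii), put $Q=T\setminus F$. Then $Q\notin\link_\Delta(F)$, but $Q-y\in\link_\Delta(F)$ for at least three elements $y\in Q$. Any pair in $Q$ avoids one of these, and so is an edge of the link.
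\end{proof}

Conversely, let $M$ be a missing $j$-face in the link of a face $F$ with $d-j$ vertices. For $v\in M$ the ridge $\sigma=(F\cup M)-v$ has $e(\sigma,v)\ge j$. Together with (i), this gives the description of $m_\Delta$ in the introduction.

\begin{proposition}\label{prop:compare}
Let $\Delta$ be a vertex minimal $d$-cycle. Then $m_\Delta\le s_\Delta$. If $\Delta$ is pure $d$-dimensional and $b_\Delta\le d-2$, then $m_\Delta\le1$.
\end{proposition}

\begin{proof}
The boundary of the $(d+1)$-simplex has $s_\Delta=d+1$ and $b_\Delta=d-1$, so we may exclude it. The first claim is then Lemma \ref{lem:exch}(ii).

Let $b=b_\Delta\le d-2$, and suppose that a ridge $\sigma$ contains a set $X$ of two vertices exchangeable for $v$. Choose $F\subseteq\sigma\setminus X$ with $|F|=b$. The link of $F$ has dimension $d-b\ge2$, so it is not a $3$-cycle and must be banner. But by Lemma \ref{lem:exch}(iii) it has a critical clique of size $d-b+1$ that is not a face.
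\end{proof}

\begin{example}\label{ex:join}
Let $a_1,\dots,a_r$ be positive integers with sum $d$, and put $a_0=1$. Take disjoint sets $T_0,\dots,T_r$ with $|T_i|=a_i+1$, and form the join of simplex boundaries
\[
\Delta=\partial T_0*\partial T_1*\dots*\partial T_r .
\]
This is a polytopal $d$-sphere with missing faces $T_0,\dots,T_r$. Such joins also serve as the extremal examples in \cite{Balletti}, where they are credited to Nevo.

A ridge $\sigma$ omits two vertices of some $T_j$ and one vertex $v_i$ of every other $T_i$. Its nonzero exchange numbers are the $r$ numbers $e(\sigma,v_i)=a_i$ with $i\ne j$. Their sum is $d+1-a_j\le d$, with equality for $j=0$. Hence $t_\Delta=r$ and $m_\Delta=\max a_i$. The set $T_1\cup\dots\cup T_r$ is separating and has $d+r$ elements. So the bound $d+t_\Delta$ is exact for all these spheres. Given $1\le m\le d$, we can choose the $a_i$ with maximum $m$ and with $r=\lceil d/m\rceil$, and then the bound $d+\lceil d/m_\Delta\rceil$ is exact too.

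For $(a_1,\dots,a_r)=(2,1,\dots,1)$ we get $d+t_\Delta=2d-1$. The bounds of \cite{BV} and \cite{Balletti} are $d+1$ and $\lceil 3d/2\rceil$ in this case.
\end{example}

\section{Connectivity of minimal cycles}

We will deduce Theorem \ref{general} from the following property of separating sets.

\begin{theorem}\label{thm:sep}
Let $\Delta$ be a vertex minimal $d$-cycle. Every separating set $S$ of $\G(\Delta)$ contains a ridge $\sigma$ such that
\[
\sum_{v\in S\setminus\sigma}e(\sigma,v)\ge d .
\]
\end{theorem}

Two lemmas are needed. The first holds for arbitrary complexes.

\begin{lemma}\label{lem:key}
Let $K$ be a simplicial complex with vertex set $W$, and let $k\ge1$. If $\Hr_{k-1}(K)\ne0$, then $K$ has a face $\sigma$ with $k$ vertices such that
\[
\sum_{v\in W\setminus\sigma}e_K(\sigma,v)\ge k .
\]
\end{lemma}

\begin{proof}
Regard the chains of $K$ as chains of the full simplex on $W$. For $v\in W$ let $c_v$ be the cone operator of that simplex. It sends an oriented face $[x_1,\dots,x_j]$ to $[v,x_1,\dots,x_j]$ if $v$ is not among the $x_i$, and to $0$ otherwise. On the augmented chain complex we have $\partial c_v+c_v\partial=\mathrm{id}$.

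Among the $(k-1)$-cycles of $K$ that are not boundaries in $K$, choose $z$ so that its support $Z$, the set of faces with nonzero coefficient, has the least size. Fix $v\in W$ and put
\[
B_v=\{\sigma\in Z:\sigma+v\notin K\}.
\]
Write $z=z'+z''$, where $z'$ is supported on $Z\setminus B_v$ and $z''$ on $B_v$. Then $c_vz'$ is a chain of $K$. Since $z=\partial c_vz$, we have
\[
y:=z-\partial c_vz'=\partial c_vz''.
\]
The first expression shows that $y$ is a cycle of $K$, homologous in $K$ to $z$. So its support consists of at least $|Z|$ faces of $K$. The second expression shows that each of these faces is a $k$-subset of $\sigma+v$ for some $\sigma\in B_v$. For such $\sigma$, exactly $1+e_K(\sigma,v)$ of the $k$-subsets of $\sigma+v$ belong to $K$. Therefore
\[
|Z|\ \le\ \sum_{\sigma\in B_v}\bigl(1+e_K(\sigma,v)\bigr)\ \le \sum_{\sigma\in Z,\ v\notin\sigma}\bigl(1+e_K(\sigma,v)\bigr).
\]
Summing over all $v\in W$ gives
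\[
|W|\,|Z|\ \le\ (|W|-k)\,|Z|+\sum_{\sigma\in Z}\ \sum_{v\in W\setminus\sigma}e_K(\sigma,v).
\]
Thus the inner sum is at least $k$ for some $\sigma\in Z$.
\end{proof}

The second lemma supplies the number of vertices that the definition of connectivity requires.

\begin{lemma}\label{lem:count}
If $\Delta$ is a vertex minimal $d$-cycle, then $m_\Delta\ge1$ and $n-d-1\ge\lceil d/m_\Delta\rceil$.
\end{lemma}

\begin{proof}
This is clear for the boundary of the $(d+1)$-simplex, so assume that $\Delta$ is another complex. By Lemma \ref{lem:key} there is a face $\tau$ with $d+1$ vertices such that $\sum_{v\notin\tau}e(\tau,v)\ge d+1$. It suffices to show that $e(\tau,v)\le m_\Delta$ for all $v$, since then $(n-d-1)\,m_\Delta\ge d+1$.

We may assume that $\tau+v\notin\Delta$. If all vertices of $\tau$ were exchangeable for $v$, then $\Delta[\tau+v]$ would be the boundary of a $(d+1)$-simplex, and by minimality it would equal $\Delta$. So $\tau-u+v\notin\Delta$ for some $u\in\tau$. Each $x\in\tau$ that is exchangeable for $v$ differs from $u$ and satisfies $\tau-u-x+v\in\Delta$. Hence $e(\tau,v)\le e(\tau-u,v)\le m_\Delta$.
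\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sep}]
By Lemma \ref{lem:sep} we can apply Lemma \ref{lem:key} to $K=\Delta[S]$ with $k=d$. Since $K$ is induced, its exchange numbers agree with those of $\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
The definition of $t_\Delta$ gives $n\ge d+t_\Delta+1$. If $S$ is a separating set and $\sigma$ is as in Theorem \ref{thm:sep}, it also gives $|S\setminus\sigma|\ge t_\Delta$. So $\G(\Delta)$ is $(d+t_\Delta)$-connected.

Fewer than $\lceil d/m_\Delta\rceil$ exchange numbers of a ridge always sum to less than $d$. With Lemma \ref{lem:count}, this shows that $t_\Delta\ge\lceil d/m_\Delta\rceil$. The last inequality follows from Proposition \ref{prop:compare}.
\end{proof}

For manifolds we obtain a statement about graphs alone. Its case $s=2$ says that $\G(\Delta)$ is $2d$-connected if all two-dimensional links have $4$-connected graphs.

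\begin{corollary}
Let $\Delta$ be a $d$-dimensional homology manifold and let $2\le s<d$. If every $s$-dimensional link has an $(s+2)$-connected graph, then $\G(\Delta)$ is $(d+\lceil d/(s-1)\rceil)$-connected. This bound is best possible.
\end{corollary}

\begin{proof}
The hypothesis excludes the boundary of a simplex. Suppose that a ridge $\sigma$ contains a set $X$ of $s$ vertices exchangeable for $v$. By Lemma \ref{lem:exch}(i), the set $X+v$ is a missing face of the $s$-dimensional homology sphere $L=\link_\Delta(\sigma\setminus X)$. So $\Hr_{s-1}(L[X+v])\ne0$, and by \eqref{alexander} these $s+1$ vertices separate $\G(L)$. This contradiction shows that $m_\Delta\le s-1$, and Theorem \ref{general} gives the bound.

For sharpness, take Example \ref{ex:join} with all $a_i\le s-1$ and $r=\lceil d/(s-1)\rceil$. Its $s$-dimensional links are spheres whose missing faces have dimension at most $s-1$, so their graphs are $(s+2)$-connected by Theorem \ref{general}.
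\end{proof}

\section{Complexes with banner links}

For Theorem \ref{main} we still need spheres with a prescribed banner number. We subdivide everything outside a chosen subcomplex, an idea that Klee and Novik \cite[Section 4]{KN} used to build banner spheres that are not flag.

\begin{lemma}\label{lem:subdiv}
Let $K$ be a subcomplex of a polytopal $d$-sphere $\Sigma$. There is a polytopal $d$-sphere $\Delta$ such that:
\begin{enumerate}
\item[(i)] $K$ is an induced subcomplex of $\Delta$;
\item[(ii)] if $\star_\Sigma(p)\subseteq K$, then $\star_\Delta(p)=\star_\Sigma(p)$;
\item[(iii)] if $\link_\Delta(F)$ is not flag, then $F\in K$ and $\link_K(F)$ is not flag.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Sigma'$ arise from $\Sigma$ by stellar subdivision of all faces $\tau\notin K$ in order of decreasing dimension, with new vertices $v_\tau$. (A vertex outside $K$ is just renamed.) Stellar subdivisions preserve polytopality \cite{ES}. The faces of $\Sigma'$ are the sets
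\[
\rho\cup\{v_{\tau_1},\dots,v_{\tau_j}\},
\]
where $j\ge0$, $\rho\in K$, $\tau_i\in\Sigma\setminus K$ and $\rho\subset\tau_1\subset\dots\subset\tau_j$. So $\Sigma'$ has properties (i) and (ii). Apply the same operation to the pair $(\Sigma',K)$ and call the result $\Delta$. It again has properties (i) and (ii).

We claim that every clique $Q$ of $\Delta$ with $Q\not\subseteq V(K)$ is a face. Write $Q=\rho\cup\{v_{\tau_1},\dots,v_{\tau_j}\}$ with $\rho\subseteq V(K)$, $j\ge1$ and $\tau_i\in\Sigma'\setminus K$. Since $Q$ is a clique, the $\tau_i$ form a chain and all contain $\rho$. So $\rho\in\Sigma'$. As $K$ is induced in $\Sigma'$, we get $\rho\in K$, and the claim follows.

Now let $M$ be a missing face of $\link_\Delta(F)$ with $|M|\ge3$. Then $F\cup M$ is a clique and not a face, so it lies in $V(K)$. By (i), we have $F\in K$, and $M$ is a missing face of $\link_K(F)$.
\end{proof}

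\begin{proof}[Proof of Theorem \ref{main}]
If $b_\Delta\le d-2$, then $m_\Delta=1$ by Proposition \ref{prop:compare} and Lemma \ref{lem:count}. So $\G(\Delta)$ is $2d$-connected by Theorem \ref{general}.

For the second part it suffices to find a polytopal $d$-sphere with $b_\Delta=b$ and a vertex of degree $2d$. For $b=0$ the boundary of the $(d+1)$-dimensional cross-polytope will do. Let $1\le b\le d-2$.

Start with the same cross-polytope, a vertex $p$, and a facet not containing $p$. Subdivide this facet stellarly, pass to the new facet that omits an oldest vertex, and repeat. Let $G$ and $G'$ be the facets reached after $d+1$ and $2(d+1)$ steps. The resulting polytopal sphere $\Sigma$ contains $\star_\Sigma(p)$, $\partial G$ and $\partial G'$ as vertex-disjoint subcomplexes. The star of $p$ has not changed, so it is flag and $p$ has degree $2d$.

Partition $G$ as $A\cup R\cup\{v\}$ with $|A|=b-1$ and $|R|=d-b+1\ge3$. Let $H$ be the complex whose facets are $R$ and the edges $\{v,x\}$ with $x\in R$. Let $K_1\subseteq\partial G$ be the join of $H$ with the full simplex on $A$. Apply Lemma \ref{lem:subdiv} to
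\[
K=\star_\Sigma(p)\cup K_1 .
\]
In the resulting sphere $\Delta$ the vertex $p$ has degree $2d$. We show that $b_\Delta=b$.

Each vertex link of $H$ is either a set of isolated vertices or a simplex together with an isolated vertex. Hence all nonempty faces of $H$ have flag links. A face of $K_1$ with $b$ vertices meets $R+v$, so its link in $K$ is flag. The same holds for a face of $\star_\Sigma(p)$ with $b$ vertices. By Lemma \ref{lem:subdiv}(iii), every face of $\Delta$ with $b$ vertices has a flag link. Thus $b_\Delta\le b$.

For $0\le j<b$, choose $F\subseteq A$ with $|F|=j$. Then $G\setminus F$ is a clique of size $d-j+1$ in the $(d-j)$-dimensional complex $\link_\Delta(F)$. It is critical because $G-v\in K$. It is not a face because $G\notin K$ and $K$ is induced. So this link is neither banner nor a $3$-cycle, and $b_\Delta\ge b$.
\end{proof}

\begin{example}\label{ex:gap}
Let $d\ge3$ and $b=d-2$. In the construction above, add to $K$ the complex $\partial T$, where $T\subset G'$ has $d$ elements. A face of $\partial T$ with $d-2$ vertices has two isolated points as its link, so the proof that $b_\Delta=d-2$ is unaffected. Now $T$ is a missing face of dimension $d-1$. The bounds $2d-b_\Delta$ and $d+\lceil d/s_\Delta\rceil$ are therefore at most $d+2$, whereas the connectivity of $\G(\Delta)$ is $2d$.
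\end{example}

\section{Connectivity of higher skeleta}\label{sec:skeleta}

A pure complex is \emph{Cohen--Macaulay} if the homology of every link vanishes below the dimension of that link. It is \emph{$q$-Cohen--Macaulay} if deleting fewer than $q$ vertices always leaves a Cohen--Macaulay complex of the same dimension. For graphs this is $q$-connectivity.

In this section $\Delta$ is a $d$-dimensional homology sphere, $\skel_i(\Delta)$ is its $i$-skeleton for some $0\le i\le d$, and $\ell=d+1-i$.

\begin{theorem}\label{thm:skel}
Let $\mu\ge1$ be an integer such that $e(\sigma,v)\le\mu$ for all faces $\sigma$ with $|\sigma|\ge\ell$ and all vertices $v$. Then $\skel_i(\Delta)$ is $(\ell+\lceil\ell/\mu\rceil)$-Cohen--Macaulay. This is best possible for all $d$, $i$ and $\mu$.
\end{theorem}

\begin{proof}
Let $W\subseteq V$ with $|W|<\ell+\lceil\ell/\mu\rceil$. Let $F$ be a face disjoint from $W$, and put $L=\link_\Delta(F)$. It suffices to prove that
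\[
\Hr_j(L[V(L)\setminus W])=0\qquad\text{for } -1\le j<i-|F|.
\]
Indeed, the case $j=-1$ shows that the $i$-skeleton of $\Delta[V\setminus W]$ is pure of dimension $i$, and the other cases are the required conditions on its links.

Suppose that one of these groups is nonzero. Put $W'=W\cap V(L)$ and $k=d-|F|-j$, so that $k\ge\ell$. By \eqref{alexander} we have $\Hr_{k-1}(L[W'])\neq0$. Lemma \ref{lem:key} gives a face $\sigma\in L[W']$ with $k$ vertices and
\[
k\le\sum_{v\in W'\setminus\sigma}e_L(\sigma,v)\le\sum_{v\in W'\setminus\sigma}e_\Delta(F\cup\sigma,v)\le\mu\,(|W'|-k).
\]
Hence $|W|\ge k+\lceil k/\mu\rceil\ge\ell+\lceil\ell/\mu\rceil$, a contradiction.

For sharpness, take $\lceil\ell/\mu\rceil$ simplices whose dimensions lie between $1$ and $\mu$ and sum to $\ell$, and let $\Gamma$ be the join of their boundaries. Let $\Delta$ be the join of $\Gamma$ with $i$ copies of the $0$-sphere. All its exchange numbers are at most $\mu$, by Lemma \ref{lem:exch}(ii). Deleting the $\ell+\lceil\ell/\mu\rceil$ vertices of $\Gamma$ leaves a complex of dimension $i-1$.
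\end{proof}

Klee and Novik call a complex \emph{$j$-banner} if every critical clique with more than $j$ vertices is a face. They define $b_i(\Delta)$ as the least $b\ge 0$ such that either $b=\ell-1$ or all faces with $b$ vertices have $(\ell-b)$-banner links. They prove that $\skel_i(\Delta)$ is $(2\ell-b_i(\Delta))$-Cohen--Macaulay \cite[Theorem 6.2]{KN}. Here too the correction term is needed only at its largest value.

\begin{corollary}
If $b_i(\Delta)\le\ell-2$, then $\skel_i(\Delta)$ is $2\ell$-Cohen--Macaulay.
\end{corollary}

\begin{proof}
Put $b=b_i(\Delta)$. Suppose that a face $\sigma$ with $|\sigma|\ge\ell$ contains a set $X$ of two vertices exchangeable for $v$. Choose $F\subseteq\sigma\setminus X$ with $|F|=b$. By Lemma \ref{lem:exch}(iii), the link of $F$ has a critical clique with more than $\ell-b$ vertices that is not a face. This contradicts the definition of $b$, so Theorem \ref{thm:skel} applies with $\mu=1$.
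\end{proof}

\end{document}
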